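\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\K{{\mathcal K}}
\def\G{{\mathcal G}}
\def\T{{\mathcal T}}
\def\W{{\mathcal W}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\ZZ{{\mathbb Z}}
\def\nil{{\mathfrak n}}
\def\gt{\mathbin{\hat\otimes}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{propo}{Proposition}
\newenvironment{rem}{\smallbreak\noindent{\bf Remark }\small}{\par\smallbreak}
\newenvironment{ex}{\smallbreak\noindent{\bf Example }\small}{\par\smallbreak}

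\begin{document}
\title{The symmetries of almost-commutative\\ algebraic backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the automorphisms of the algebraic background $\B_M\gt\B_F$ for every connected even-dimensional spin manifold $M$, of any signature, and every finite background $\B_F$. The answer involves a centre $Z_F$ and a quadratic module $V_F$ of finite 1-forms which behave like additional tangent directions. We obtain a necessary and sufficient condition for the local Lorentz and internal symmetries not to mix. It fails for some fuzzy internal spaces, where de Sitter and Poincar\'e groups appear, and holds for the Standard Model whatever its finite Dirac operator. For generic Yukawa matrices the local symmetry group of the Standard Model is $\Spin^c(1,3)^0\times U(2)\times U(3)$. Besnard showed, under two sufficient conditions, that the automorphism group of this model is generated by diffeomorphisms, spinomorphisms, and local gauge and $B-L$ transformations. We prove that this is so if and only if the Yukawa matrices are generic and $H^1(M,\ZZ)=0$, and we compute what is missing otherwise.
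\end{abstract}
\tableofcontents

\section{Introduction}

A first test of a Kaluza-Klein theory is its symmetry group. If spacetime is the product of a manifold with a small internal space, one would like the automorphisms of the product to be the symmetries of General Relativity together with gauge transformations, and nothing more. This is far from true when the internal space is a manifold. One attraction of Noncommutative Geometry is that it becomes essentially true for the algebra of coordinates when the internal space is finite \cite{connes}. To see the Lorentz group, however, the automorphisms have to act on spinors \cite{schucker}, and one must decide which structures they preserve.

Besnard \cite{AB} proposed that they preserve an \emph{algebraic background}, in which the Dirac operator of a spectral triple is replaced by its bimodule of 1-forms. For the background of the Standard Model over a spacetime $M$ with a global tetrad, he proved the following (\cite{AB}, section 6.5). If the Yukawa matrices are generic and $\Hom(\pi_1(M),\ZZ_6)=0$, then the automorphism group is generated by diffeomorphisms, spinomorphisms (maps from $M$ to the spin group), local gauge transformations and local $B-L$ transformations. He also gave a counter-example on a cylinder. The gauged $B-L$ symmetry, which Farnsworth and Boyle had reached by another route \cite{FB}, led to the models of \cite{BL,BB}. The theorem is recalled in \cite{BL} under the hypothesis $H_1(\pi_1(M),\ZZ)=\{1\}$, and the framework has been developed in \cite{weak,jordan}. To our knowledge, the automorphism group of a general almost-commutative background has not been computed. The proof in \cite{AB} relies on special features of the Standard Model, and its author asks whether there is a general argument.

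We solve the general problem here. The finite background $\B_F$ is arbitrary: its algebra is unital, but need not be involutive or semisimple, and no order condition is imposed. The manifold need not be compact or parallelizable, and its fundamental group is arbitrary. The results are as follows.
\begin{enumerate}
\item At a point of $M$, the symmetries are built from the spin group of the quadratic module $(\RR^{p,q}\otimes Z_F)\oplus V_F$, from internal symmetries, and from reflections of spacetime compensated in the finite space (theorem \ref{local}).
\item Every automorphism of $\B_M\gt\B_F$ is uniquely the product of a field of such symmetries, covering a diffeomorphism of finitely many copies of $M$, and of the flow of a vector field with nilpotent coefficients (theorem \ref{global}). The second factor is absent for semisimple algebras.
\item The local group is generated by the spin group of spacetime and $\Aut(\B_F)$ exactly when $Z_F=\RR$, $V_F=0$ and no reflection can be compensated (corollary \ref{criterion}). This is reminiscent of the Coleman-Mandula theorem \cite{CM}. The conditions can fail under the usual order $0$ and order $1$ axioms. In the Standard Model they hold mainly because the weak interaction is chiral.
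\item For the Standard Model we compute the group for all Yukawa matrices (theorem \ref{SM}), and find the exact range of validity of Besnard's description (theorem \ref{sharp}).
\end{enumerate}

From \cite{AB} we take the idea of recovering the tangent space from the real anti-selfadjoint 1-forms which commute with the algebra. The new step is to add a Clifford relation to these conditions. It turns the invariant into a quadratic module, to which the reflection argument of Witt's extension theorem applies. That $B-L$ combines with the spin group into a spin-c group is familiar from the study of anomalies \cite{GM,DGL}.

Section 2 fixes the conventions and introduces $Z_F$ and $V_F$. Section 3 solves the problem at one point, and section 4 on the whole manifold. Section 5 deals with the Standard Model and two of its extensions. Routine verifications are set in small type.

\section{Almost-commutative algebraic backgrounds}
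\subsection{General notations}

We follow \cite{AB}, using the graded real structure $J$ and identifying the algebra with its image under its faithful representation. An \emph{algebraic background} $\B$ thus consists of:
\begin{enumerate}
\item a non-zero complex vector space $\K$ with a non-degenerate hermitian form $(.,.)$, the Krein product, whose adjunction is written $\times$;
\item a chirality $\chi$ and an antilinear operator $J$, with $\chi^2=1$, $\chi^\times=\pm\chi$, $J^2=\pm1$, $J^\times=\pm J$ and $J\chi=\pm\chi J$;
\item a real algebra $\A$ of even operators, containing the identity;
\item an $\A$-bimodule $\Omega^1$ of odd operators.
\end{enumerate}
Boundedness conditions do not enter the definition of equivalences, and we will not use them. The background is \emph{finite} if $\dim\K<\infty$. An \emph{equivalence} is a linear isometric bijection which carries $\chi,J,\A,\Omega^1$ onto their counterparts. The self-equivalences form the group $\Aut(\B)$, which is a linear Lie group when $\B$ is finite.

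For a homogeneous operator $B$ of degree $|B|$, put $A\gt B=A\chi_1^{|B|}\otimes B$. The product $\B_1\gt\B_2$ has space $\K_1\otimes\K_2$, chirality $\chi_1\otimes\chi_2$, algebra $\A_1\otimes\A_2$ and 1-forms $\Omega^1_1\gt\A_2+\A_1\gt\Omega^1_2$. Its Krein product and real structure are defined in \cite{AB}, section 5, and obey the rules
\begin{equation}\label{rules}
\begin{aligned}
(A\gt B)(A'\gt B')&=(-1)^{|B||A'|}AA'\gt BB',\\
(A\gt B)^\times&=(-1)^{|A||B|}A^\times\gt B^\times,\\
J(A\gt B)J^{-1}&=J_1AJ_1^{-1}\gt J_2BJ_2^{-1}.
\end{aligned}
\end{equation}

Let $n=p+q\ge2$ be even, and let $S$ be the spinor space of signature $(p,q)$. The gamma matrices are Krein selfadjoint, with $\gamma_a^2=1$ for the $p$ timelike indices and $\gamma_a^2=-1$ for the $q$ spacelike ones. We put $\Gamma_a=i\gamma_a$. These operators are odd, anti-selfadjoint and commute with $J$. Their ordered products $\Gamma_I$, $I\subset\{1,\ldots,n\}$, form a basis of $\End(S)$, and $\chi_S$ is a multiple of $\Gamma_1\cdots\Gamma_n$. The \emph{spinor background} $\B_S$ has space $S$, algebra $\RR$ and 1-forms $V_S=\bigoplus_a\RR\Gamma_a$. The Lie algebra $\mathfrak{spin}(p,q)$ is spanned by the $\Gamma_a\Gamma_b$, $a\ne b$. We write $\Spin(p,q)^0$ for the corresponding connected group, to which we adjoin $-1$ if $(p,q)=(1,1)$.

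Throughout, $M$ is a connected, space and time oriented manifold of signature $(p,q)$, without boundary, with a spin structure. We call $P$ its principal $\Spin(p,q)^0$-bundle, ${\mathcal S}$ the spinor bundle and $\nabla$ the spin connection. The bundle $P$ is trivial for the tetradic spin structures of \cite{AB}. The canonical background $\B_M$ acts on the compactly supported smooth spinor fields, with the integral of the spinor metric as Krein product. Its algebra is $\A_M=C_c^\infty(M,\RR)+\RR1$, and its 1-forms are the compactly supported sections of the bundle with fibre $V_S$ associated with $P$.

Let $\B_F$ be a finite background. At each point of $M$ the product $\B_M\gt\B_F$ defines a finite background, which a spin frame identifies with the \emph{local background} $\B_S\gt\B_F$. The algebra and the 1-forms of $\B_M\gt\B_F$ are the smooth fields with values in the local algebra and local 1-forms which, outside a compact set, are equal to a constant $1\gt b$, with $b\in\A_F$ and $b\in\Omega^1_F$ respectively. We write
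$$G=\Aut(\B_S\gt\B_F),\qquad G_F=\Aut(\B_F).$$

\subsection{The centre and the Clifford 1-forms}

\begin{definition}
The \emph{centre} and the space of \emph{Clifford 1-forms} of a background $\B$ are
\begin{align*}
Z(\B)&=\{z\in\A\mid z^\times=z,\ z\text{ commutes with }J,\ \A\text{ and }\Omega^1\},\\
V(\B)&=\{v\in\Omega^1\mid v^\times=-v,\ v\text{ commutes with }J\text{ and }\A,\ \{v,\Omega^1\}\subset\A\},
\end{align*}
where $\{.,.\}$ is the anticommutator. We put $Z_F=Z(\B_F)$ and $V_F=V(\B_F)$.
\end{definition}

Without the conditions on commutators and anticommutators with $\Omega^1$, these would be the spaces $Z_J^*$ and $C_J^*$ of \cite{AB}. Clearly $Z(\B)$ is a commutative real algebra, $V(\B)$ is a module over it, and equivalences preserve both.

\begin{lemma}\label{spinB}
If $v,w\in V(\B)$, then $\{v,w\}\in Z(\B)$. If $\B$ is finite, the commutators $[v,w]$ span a Lie subalgebra of $\Lie\Aut(\B)$.
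\end{lemma}
\begin{proof}
For $\omega\in\Omega^1$ we have
\begin{equation}\label{vw}
[vw,\omega]=v\{w,\omega\}-\{v,\omega\}w.
\end{equation}
Symmetrizing gives $[\{v,w\},\omega]=[v,\{w,\omega\}]+[w,\{v,\omega\}]$, which vanishes since $v$ and $w$ commute with $\A$. The other conditions for $\{v,w\}\in Z(\B)$ are clear. The operator $[v,w]$ is even, anti-selfadjoint, and commutes with $J$ and $\A$. By \eqref{vw}, its adjoint action preserves $\Omega^1$, so it exponentiates to automorphisms. By \eqref{vw} and the first claim, this action also preserves $V(\B)$. The Jacobi identity then shows that the span is a Lie algebra.
\end{proof}

We call $\Spin(\B)$ the corresponding connected Lie subgroup of $\Aut(\B)$. It is a normal subgroup.

\begin{lemma}\label{ZV}
We have $Z(\B_S\gt\B_F)=1\gt Z_F$, $Z(\B_M\gt\B_F)=\A_M\otimes Z_F$, and
$$V(\B_S\gt\B_F)=(V_S\gt Z_F)\oplus(1\gt V_F).$$
\end{lemma}
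\begin{proof}\small
The first equality follows from \eqref{rules}, and the second from the first, point by point. Consider a 1-form $v=\sum_a\Gamma_a\gt z_a+1\gt\vartheta$. Since $1$ and the $\Gamma_a$ are independent, $v$ is anti-selfadjoint and commutes with $J$ and the algebra iff $z_a^\times=z_a$, $\vartheta^\times=-\vartheta$, and $z_a,\vartheta$ commute with $J_F$ and $\A_F$. In that case, for $x\in\A_F$ and $\omega\in\Omega^1_F$,
$$\{v,\Gamma_b\gt x\}=2\Gamma_b^2\gt z_bx,\qquad \{v,1\gt\omega\}=\sum_a\Gamma_a\gt[z_a,\omega]+1\gt\{\vartheta,\omega\}.$$
The first expression is always in the algebra. The second is in it for all $\omega$ iff $z_a\in Z_F$ and $\vartheta\in V_F$.
\end{proof}

Being commutative and finite-dimensional, $Z_F$ is a product of local algebras with residue field $\RR$ or $\CC$. Let $e_1,\ldots,e_k$ be its primitive idempotents and $\nil$ its nilradical. The $e_j$ are selfadjoint and commute with the whole structure. Hence $\B_F$ is the orthogonal direct sum of the backgrounds $\B_j=e_j\B_F$, which we call its \emph{components}. The centre $e_jZ_F$ of $\B_j$ is local. If $\A_F$ is semisimple, for instance a real $C^*$-algebra, then $\nil=0$.

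\section{The automorphism group of the local background}
\subsection{The structure theorem}

An element of $G$ permutes the $1\gt e_j$. It is therefore a direct sum of equivalences $\B_S\gt\B_i\to\B_S\gt\B_j$, and it is enough to describe these. We regard maps between components as operators on $\K_F$, by extending them by zero.

\begin{definition}
A \emph{signed equivalence} $T:\B_i\to\B_j$ is a homogeneous linear bijection which commutes with $J$, carries the algebra and 1-forms of $\B_i$ onto those of $\B_j$, and multiplies the Krein product by a sign $\varepsilon$. Its \emph{type} is $((-1)^{|T|},\varepsilon)\in\{\pm1\}^2$. Signed automorphisms of any background are defined in the same way.
\end{definition}

For instance, $\Gamma_I$ is a signed automorphism of $\B_S$. Types are multiplicative, and $\Gamma_a$ has type $(-1,1)$ if $a$ is timelike and $(-1,-1)$ if $a$ is spacelike. We call $\T_{p,q}$ the group of types of the $\Gamma_I$, and $\T_F$ the group of types of the signed automorphisms of $\B_F$. If $a\ne b$ are both timelike or both spacelike, then $\Gamma_a\Gamma_b=\exp(\frac\pi2\Gamma_a\Gamma_b)$. It follows that a $\Gamma_I$ of type $(1,1)$ belongs to $\Spin(p,q)^0$.

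\begin{lemma}\label{witt}
Let $\B$ be a finite background with local centre. Let $v,w\in V(\B)$ satisfy $v^2=w^2=\epsilon$, where $\epsilon=\pm1$. There exists $\sigma\in\Spin(\B)$ such that $\sigma v\sigma^{-1}=\pm w$, and which commutes with every element of $V(\B)$ anticommuting with both $v$ and $w$.
\end{lemma}
\begin{proof}
Put $c=\frac\epsilon2\{v,w\}\in Z(\B)$. As $\RR[c]$ has no idempotent other than $0$ and $1$, the real minimal polynomial of $c$ is a power of an irreducible polynomial. So all the eigenvalues of $c$ have the same real part. Changing the sign of $w$ if necessary, we may suppose that it is non-negative. For $0\le t\le1$, the spectrum of
$$\epsilon(v+tw)^2=1+t^2+2tc$$
then lies in the open right half-plane. Its principal square root $r_t$ is an invertible element of $\RR[c]$, smooth in $t$, with $r_0=1$. Put
$$v_t=r_t^{-1}(v+tw)\in V(\B),\qquad\sigma_t=v_tv^{-1}.$$
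We have $v_t^2=\epsilon$, hence $\{\dot v_t,v_t\}=0$ and $\dot\sigma_t\sigma_t^{-1}=\frac\epsilon2[\dot v_t,v_t]$. Since $\sigma_0=1$, the path $\sigma_t$ lies in $\Spin(\B)$. Take $\sigma=\sigma_1$. The identity $(v+w)v=w(v+w)$ gives $\sigma v\sigma^{-1}=w$. The last claim is clear from $\sigma=\epsilon r_1^{-1}(v+w)v$.
\end{proof}

\begin{theorem}\label{local}
Let $\B_i,\B_j$ be components of a finite background. The equivalences from $\B_S\gt\B_i$ to $\B_S\gt\B_j$ are exactly the operators
\begin{equation}\label{form}
u=\sigma\,(\Gamma_I\gt T),
\end{equation}
where $\sigma\in\Spin(\B_S\gt\B_j)$, and $T:\B_i\to\B_j$ is a signed equivalence of the same type as $\Gamma_I$.
\end{theorem}
\begin{proof}
First consider $u=\Gamma_I\gt T$, where $T:e_i\K_F\to e_j\K_F$ is any linear bijection with the parity of $\Gamma_I$. Then $u$ is even. By \eqref{rules}, it commutes with $J$ iff $T$ commutes with $J_F$, and $u^\times u=\Gamma_I^\times\Gamma_I\gt T^\times T$. Moreover, for homogeneous $b$,
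$$u(1\gt b)u^{-1}=\pm1\gt TbT^{-1},\qquad u(\Gamma_a\gt b)u^{-1}=\pm\Gamma_a\gt TbT^{-1}.$$
Thus $u$ is an equivalence iff $T$ is a signed equivalence of the type of $\Gamma_I$. In particular, all the operators \eqref{form} are equivalences.

Now let $u$ be any equivalence. By lemma \ref{ZV}, the operators
$$v_a=u(\Gamma_a\gt e_i)u^{-1},\qquad w_a=\Gamma_a\gt e_j$$
are Clifford 1-forms of $\B_S\gt\B_j$, whose centre is local. Each family anticommutes, and $v_a^2=w_a^2=\pm1$. Suppose that $v_b=\pm w_b$ for $b<a$. These $w_b$ anticommute with $v_a$ and $w_a$. By lemma \ref{witt}, we can multiply $u$ on the left by an element of $\Spin(\B_S\gt\B_j)$ so as to obtain $v_a=\pm w_a$ without changing the earlier $v_b$. After $n$ steps we have $v_a=\delta_aw_a$ for all $a$, with $\delta_a=\pm1$.

Conjugation by a monomial $\Gamma_{I'}$ multiplies each $\Gamma_a$ by a sign. Distinct monomials give distinct lists of signs, because the centre of $\End(S)$ is $\CC$. There are $2^n$ monomials, so one of them gives the list $(\delta_a)$. For this one, $(\Gamma_{I'}^{-1}\otimes1)u$ commutes with $\End(S)\otimes1$. Hence $u=\Gamma_{I'}\otimes T'$, with an ordinary tensor product. As $u$ is even, $T'$ has the parity of $\Gamma_{I'}$.

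If this parity is even, $u=\Gamma_{I'}\gt T'$. If it is odd, $u=\Gamma_{I'}\chi_S\gt T'$, and $\Gamma_{I'}\chi_S$ is a multiple of the odd monomial $\Gamma_I$, where $I$ is the complement of $I'$. In both cases $u=\Gamma_I\gt T$ with $T$ of the parity of $\Gamma_I$, and the first paragraph applies.
\end{proof}

\subsection{Separation of spacetime and internal symmetries}

The symmetries one expects form the subgroup
$$G_{\rm split}=\{\Sigma\gt T\mid\Sigma\in\Spin(p,q)^0,\ T\in G_F\}\simeq\frac{\Spin(p,q)^0\times G_F}{\{\pm(1,1)\}}.$$
The isomorphism holds because $\Sigma\otimes T=1$ forces $\Sigma$ and $T$ to be scalars, and the only scalar automorphisms are $\pm1$.

\begin{cor}\label{criterion}
For every finite background,
\begin{equation}\label{lie}
\Lie G=(\mathfrak{spin}(p,q)\gt Z_F)\oplus(V_S\gt V_F)\oplus(1\gt\Lie G_F).
\end{equation}
Moreover, $G=G_{\rm split}$ if and only if
\begin{equation}\label{cond}
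Z_F=\RR,\qquad V_F=0,\qquad\T_F\cap\T_{p,q}=\{(1,1)\}.
\end{equation}
\end{cor}
\begin{proof}
The group $\Spin(\B_S\gt\B_F)$ is the product of the $\Spin(\B_S\gt\B_j)$. Fix a permutation of the components and subsets $I_1,\ldots,I_k$. The corresponding automorphisms $\bigoplus_j\Gamma_{I_j}\gt T_j$ form at most one coset of $1\gt G_F$. By theorem \ref{local}, the subgroup $\Spin(\B_S\gt\B_F)(1\gt G_F)$ thus has finite index in $G$, so $\Lie G$ is the sum of the Lie algebras of its two factors. Taking commutators in lemma \ref{ZV}, and using $[V_F,V_F]\subset\Lie G_F$, we obtain \eqref{lie}.

Hence $\dim G=\dim G_{\rm split}$ iff $Z_F=\RR$ and $V_F=0$. When this holds, the factor $\sigma$ of \eqref{form} lies in $G_{\rm split}$, and so does $\Gamma_I\gt T$ if $T$ has type $(1,1)$. Conversely, if $\Gamma_I\gt T\in G_{\rm split}$, then $T$ is a multiple of an element of $G_F$, and its type is $(1,1)$.
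\end{proof}

The middle term of \eqref{lie} mixes tangent vectors with finite 1-forms. The usual axioms do not exclude it, as we now show with fuzzy spaces of the kind studied by Barrett \cite{barrett}.

\begin{ex}
Let $\B_{S'}$ be a second spinor background, and $E\subset V_{S'}$ a real subspace with basis $\xi_1,\ldots,\xi_r$. Every real quadratic space, degenerate or not, can be realized as such an $E$. For $d^2>r$, let $\K_F=S'\otimes M_d(\CC)$, with the Hilbert-Schmidt product on the second factor. Let $\A_F=M_d(\CC)$ act by left multiplication, and set
$$\chi_F=\chi_{S'}\otimes1,\qquad J_F(\psi\otimes m)=J_{S'}\psi\otimes m^\dagger,\qquad\Omega^1_F=E\otimes M_d(\CC).$$
The opposite algebra acts by right multiplication, so the order $0$ and $1$ conditions hold. If $X_1,\ldots,X_r\in\mathfrak{su}(d)$ are independent, $D_F=\sum_j\xi_j\otimes[X_j,.]$ is a Dirac operator whose commutators with $\A_F$ generate $\Omega^1_F$. Indeed, a proper sub-bimodule of $M_d(\CC)^r$ satisfies a non-trivial linear relation with scalar coefficients $c_j$, and this would make $\sum c_jX_j$ central.

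The definitions give $Z_F=\RR$ and $V_F=E\otimes1$. Take $(p,q)=(1,3)$ and $r=1$. The first two terms of \eqref{lie} then form $\mathfrak{so}(1,4)$, $\mathfrak{so}(2,3)$ or the Poincar\'e algebra, according as $\xi_1^2$ is positive, negative or zero. This agrees with the known resemblance between products with fuzzy spaces and higher-dimensional manifolds \cite{AMMZ}.
\end{ex}

On the other hand, chirality of the finite space works against this mixing. Recall that if $\eta$ is a fundamental symmetry, then $(.,\eta\,.)$ is positive-definite.

\begin{propo}\label{chiral}
Suppose that $Z_F=\RR$ and that the two eigenspaces of $\chi_F$ are inequivalent complex representations of $\A_F$. If $v\in V_F$ commutes or anticommutes with a fundamental symmetry $\eta$, then $v=0$. In particular, $V_F=0$ if $1$ or $\chi_F$ is a fundamental symmetry.
\end{propo}
\begin{proof}
Being odd and commuting with $\A_F$, the operator $v$ is not invertible. Since $v^2\in Z_F=\RR$, we have $v^2=0$. Then $(v\psi,\eta v\psi)=\pm(\psi,\eta v^2\psi)=0$ for all $\psi$.
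\end{proof}

\section{The automorphism group of the total background}

In this section $\B=\B_M\gt\B_F$, with $\B_F$ arbitrary.

\subsection{Two families of automorphisms}

Let $\tilde M=M\times\{1,\ldots,k\}$ be the union of one sheet for each component of $\B_F$. Let $\W\to\tilde M$ be the bundle with fibre ${\mathcal S}_x\otimes e_j\K_F$ at $y=(x,j)$. This fibre carries a background $\B_y\simeq\B_S\gt\B_j$, and $\K$ is the space of compactly supported smooth sections of $\W$.

Let $\theta\in\Diff(\tilde M)$. By a \emph{lift} of $\theta$ we mean a smooth bundle automorphism $u$ of $\W$, covering $\theta$, such that every $u_y:\B_y\to\B_{\theta(y)}$ is an equivalence. In spin frames, this says that every $u_y$ has the form \eqref{form}. A lift defines the operator
\begin{equation}\label{U}
(U_{\theta,u}\Psi)_{\theta(y)}=|\det T_y\theta|^{-1/2}\,u_y\Psi_y,
\end{equation}
where the determinant is taken in pseudo-orthonormal bases.

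\begin{definition}
A lift is \emph{tame} if for each $j$ and each $b\in e_j\A_F\cup e_j\Omega^1_F$ there exists $b'\in\End(\K_F)$ such that $u_y(1\gt b)u_y^{-1}=1\gt b'$ for all $y$ outside a compact subset of the $j$-th sheet.
\end{definition}

Every lift is tame if $M$ is compact.

\begin{lemma}\label{lifts}
The operator $U_{\theta,u}$ is an automorphism of $\B$ iff $u$ is tame. Every $U\in\Aut(\B)$ such that $UfU^{-1}=f\circ\theta^{-1}$ for all $f\in C_c^\infty(\tilde M,\RR)$ is of this form.
\end{lemma}
\begin{proof}\small
By a change of variables, $U_{\theta,u}$ is Krein unitary. It commutes with $\chi$ and $J$, and preserves the compactly supported elements of $\A$ and $\Omega^1$. This proves the first claim if $M$ is compact. Otherwise, conjugation by $U_{\theta,u}$ maps $\A$ and $\Omega^1$ into themselves iff $u$ is tame. If $\theta$ sends sheet $j$ to sheet $l$, then $b\mapsto b'$ gives injections $e_j\A_F\to e_l\A_F$ and $e_j\Omega^1_F\to e_l\Omega^1_F$. These are bijections, since the equivalent backgrounds $\B_y$ and $\B_{\theta(y)}$ have algebras and spaces of 1-forms of equal dimensions. Hence $u^{-1}$ is tame too, and the inclusions are equalities.

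Let $U$ be as in the second claim. A section $\Psi$ vanishing at $y$ is a finite sum $\sum f_i\Psi_i$ with $f_i\in C_c^\infty(\tilde M,\RR)$ and $f_i(y)=0$. So $(U\Psi)_{\theta(y)}$ depends only on $\Psi_y$, and similarly for $U^{-1}$. Thus $U$ has the form \eqref{U} with linear bijections $u_y$, which are smooth in $y$ because $U$ preserves smooth sections. Inserting an arbitrary test function in $(U\Psi,U\Phi)=(\Psi,\Phi)$ shows that each $u_y$ is isometric. The other conditions on $u_y$ follow by evaluating at $y$ those on $U$.
\end{proof}

The second family exists only if $\nil\ne0$. Let ${\mathfrak X}(M)$ be the space of all smooth real vector fields. For $X=\sum_iX_i\otimes z_i\in{\mathfrak X}(M)\otimes_\RR\nil$, put
$$L_X=\sum_i\left(\nabla_{X_i}+\tfrac12{\rm div}X_i\right)\gt z_i.$$
This operator is nilpotent and anti-symmetric, and commutes with $\chi$ and $J$. The $z_i$ commute with $\A_F$ and $\Omega^1_F$, so the Leibniz rule gives $[L_X,\A]\subset\A$ and $[L_X,\Omega^1]\subset\Omega^1$. Therefore the finite sum $e^{L_X}$ is an automorphism of $\B$. It acts on the centre $\A_M\otimes Z_F$ by $e^X$, where $X$ is seen as a $Z_F$-linear derivation.

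\subsection{The structure theorem}

\begin{theorem}\label{global}
For every $M$ and every finite background $\B_F$, the automorphisms of $\B_M\gt\B_F$ are exactly the products
$$U=e^{L_X}U_{\theta,u},$$
where $X\in{\mathfrak X}(M)\otimes\nil$, $\theta\in\Diff(\tilde M)$, and $u$ is a tame lift of $\theta$. The triple $(X,\theta,u)$ is determined by $U$.
\end{theorem}
\begin{proof}
We have seen that these products are automorphisms. Let $U\in\Aut(\B)$. By lemma \ref{ZV}, conjugation by $U$ induces an automorphism $\phi$ of $R=\A_M\otimes Z_F$. We regard $R_0=\bigoplus_j\A_M\otimes e_j\subset R$ as an algebra of functions on $\tilde M$.

We first construct $\theta$. The nilradical of $R$ is $\A_M\otimes\nil$. The quotient is an algebra of functions on $\tilde M$, with values in $\RR$ on some sheets and in $\CC$ on the others. The algebra $R_0$ maps isomorphically onto its real-valued elements. These are the $f$ such that $(f-s)^2+t^2$ is invertible for all real $s$ and all real $t\ne0$. So $\phi$ induces, modulo nilpotents, an automorphism $\bar\phi$ of $R_0$.

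A nowhere vanishing element of $R_0$ is invertible. We apply the usual compactness argument to each sheet, or to its one-point compactification if $M$ is not compact. It shows that the maximal ideals of $R_0$ are the ideals of the points of $\tilde M$ and, in the non-compact case, the $k$ ideals of functions which are compactly supported on a given sheet. The latter satisfy ${\mathfrak m}^2={\mathfrak m}$ and the former do not. Hence $\bar\phi(f)=f\circ\theta^{-1}$ for a bijection $\theta$ of $\tilde M$. Since $R_0$ contains bump functions and local coordinates around each point, $\theta$ and $\theta^{-1}$ are continuous, and then smooth.

Next we construct $X$. The homomorphism $\psi=\phi\circ\bar\phi^{-1}:R_0\to R$ is congruent to the inclusion modulo $\A_M\otimes\nil$. It fixes the $e_j$, since commuting idempotents with nilpotent difference are equal. It thus extends to the $Z_F$-algebra endomorphism $\hat\psi(f\otimes z)=\psi(f\otimes1)z$ of $R$. For every $r$, the map $\hat\psi-1$ sends $\A_M\otimes\nil^r$ into $\A_M\otimes\nil^{r+1}$. So $\hat\psi$ is a unipotent automorphism, and its logarithm $X$ is a $Z_F$-linear derivation of $R$ with values in $\A_M\otimes\nil$. In a basis of $\nil$, the components of the restriction of $X$ to $\A_M$ are derivations of $\A_M$, that is, vector fields. Thus $X\in{\mathfrak X}(M)\otimes\nil$.

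The automorphism $e^{-L_X}U$ acts on $R_0$ by $\hat\psi^{-1}\circ\phi=\bar\phi$. By lemma \ref{lifts}, it equals $U_{\theta,u}$ for a tame lift $u$.

Finally, any such decomposition gives $\phi(f)=e^X(f\circ\theta^{-1})$ for $f\in R_0$. Reduction modulo nilpotents determines $\theta$. Then $e^X$ is determined, hence $X$, hence $u$.
\end{proof}

\subsection{The case of a trivial centre}

If $Z_F=\RR$, then $\tilde M=M$ and $X=0$. The tame lifts of the identity form a group $\G$ of sections of $P\times_{\Ad}G$, and theorem \ref{global} gives an exact sequence
\begin{equation}\label{seq}
1\longrightarrow\G\longrightarrow\Aut(\B)\longrightarrow\Diff(M).
\end{equation}
An automorphism of the principal bundle $P$ covering $\theta$ provides a tame lift $\Sigma_x\gt1$ of $\theta$. The trivial finite background ($\K_F=\CC$, $\A_F=\RR$, $\Omega^1_F=0$) satisfies \eqref{cond} and has $G_F=\{\pm1\}$. In particular, $\Aut(\B_M)$ is the group of all automorphisms of $P$.

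\begin{cor}\label{onto}
Let $Z_F=\RR$. If $P$ is trivial, then $\G$ is the group of tame smooth maps $M\to G$, and $\Aut(\B)\simeq\G\rtimes\Diff(M)$. If $(p,q)=(1,3)$ or $(3,1)$, then every diffeomorphism lifts to $\Aut(\B_M)$, whether $P$ is trivial or not, so the last arrow of \eqref{seq} is onto.
\end{cor}
\begin{proof}
If $P$ is trivial, $\theta\mapsto U_{\theta,1}$ is a homomorphic section. In the two signatures considered, the spin group is $SL_2(\CC)$, so $P$ reduces to an $SU(2)$-bundle. Over a 4-manifold such a bundle is classified by $c_2\in H^4(M,\ZZ)$. If $M$ is not compact, this group vanishes and $P$ is trivial. If $M$ is compact, this group is $\ZZ$. The tangent bundle is the sum of a trivial line bundle and the adjoint bundle of the reduction, so $p_1(TM)=-4c_2$. Since $\theta^*TM\simeq TM$, we get $\theta^*c_2=c_2$, and $\theta^*P\simeq P$.
\end{proof}

Call an automorphism \emph{split} if it has the form
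$$(U\Psi)_{\theta(x)}=|\det T_x\theta|^{-1/2}u_x\Psi_x,$$
with $\theta\in\Diff(M)$ and $u_x\in G_{\rm split}$ in spin frames. This makes sense for any $\B_F$.

\begin{cor}\label{allsplit}
If \eqref{cond} holds, every automorphism of $\B$ is split. Conversely, if every automorphism is split, then $Z_F=\RR$ and $V_F=0$, and the third condition of \eqref{cond} holds as well if $P$ is trivial.
\end{cor}
\begin{proof}
The first claim follows from theorem \ref{global} and corollary \ref{criterion}. For the converse, let $\xi\in\Lie G$, and let $f$ have compact support in an open set over which $P$ is trivial. Then $\exp(f\xi)$ is a tame lift of the identity. If all these are split, $\dim G=\dim G_{\rm split}$, which gives the first two conditions. If $P$ is trivial, the constant fields $\Gamma_I\gt T$ are tame lifts too, which gives the third.
\end{proof}

\section{The case of the Standard Model}
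\subsection{The finite algebraic background}

We use the data of \cite{AB}, section 6.1. The space is $\K_F=\K_R\oplus\K_L\oplus\K_{\bar R}\oplus\K_{\bar L}$. Each summand is $\CC^2\otimes(\CC\oplus\CC^3)\otimes\CC^N$, the factors standing for isospin, leptons and colours, and generations. Each summand splits into four subspaces labelled $\nu,e,u,d$. For $a\in M_2(\CC)$ and $\mu\in M_4(\CC)$, write $\tilde a=a\otimes1\otimes1$ and $\hat\mu=1\otimes\mu\otimes1$. The chirality, the matrix of the Krein product and the real structure are
$$\chi_F=\diag(1,-1,-1,1),\quad\eta_F=\diag(1,-1,s,-s),\quad J_F=\begin{pmatrix}0&\epsilon_F\\1&0\end{pmatrix}\circ c.c.,$$
where $s,\epsilon_F$ are signs and $J_F$ is written in particle and antiparticle blocks. Quaternions are the matrices $\left(\begin{smallmatrix}\alpha&-\bar\beta\\\beta&\bar\alpha\end{smallmatrix}\right)$, and $q_\lambda=\diag(\lambda,\bar\lambda)$.

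The Pati-Salam algebra $\HH\oplus\HH\oplus M_4(\CC)$ acts by $\diag(\tilde q',\tilde q,\hat\mu,\hat\mu)$. The algebra $\CC\oplus\CC\oplus\HH\oplus M_3(\CC)$ of the $B-L$ model \cite{BL} is obtained by taking $q'=q_\lambda$ and $\mu=\lambda'\oplus m$. The Standard Model algebra $\CC\oplus\HH\oplus M_3(\CC)$ is obtained by also taking $\lambda'=\lambda$. We write its elements $\pi(\lambda,q,m)$.

\begin{propo}\label{three}
Let $\Omega^1_F$ be any odd bimodule. For all three algebras, $Z_F=\RR$ and $V_F=0$. For the Standard Model and $B-L$ algebras $\T_F$ is trivial, so that \eqref{cond} holds in every signature. For the Pati-Salam algebra, $\T_F\subset\{(1,1),(-1,-1)\}$.
\end{propo}
\begin{proof}
An element of $Z_F$ is a real scalar $t$ on $\K_L$. As it commutes with $J_F$, it equals $t$ on $\K_{\bar L}$, hence on $\K_{\bar R}$, hence on $\K_R$.

The projector $\Pi_L$ on $\K_L$ belongs to $\A_F$, and vanishes on just one eigenspace of $\chi_F$. So these eigenspaces are inequivalent. An element $v\in V_F$ commutes with $\Pi_L$ and with $\Pi_{\bar L}=J_F\Pi_LJ_F^{-1}$. If $s=1$, it therefore commutes with $\eta_F=1-2\Pi_L-2\Pi_{\bar L}$. If $s=-1$, it anticommutes with $\eta_F=\chi_F$. By proposition \ref{chiral}, $v=0$.

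A signed automorphism permutes the quaternionic summands of $\A_F$. It thus sends $\K_L$ to itself or, for the Pati-Salam algebra only, to $\K_R$. On $\K_L$ we have $\chi_F=\eta_F=-1$, and on $\K_R$ we have $\chi_F=\eta_F=1$. The type is $(1,1)$ in the first case and $(-1,-1)$ in the second.
\end{proof}

\begin{ex}
The type $(-1,-1)$ does occur for the Pati-Salam algebra. Let $D_F$ be $\left(\begin{smallmatrix}0&-Y\\Y&0\end{smallmatrix}\right)$ on particles and its conjugate on antiparticles, with $Y=Y^\dagger$, and let $\Omega^1_F$ be generated by $[D_F,\A_F]$. The operator $T$ exchanging $R$ with $L$ and $\bar R$ with $\bar L$ anticommutes with $D_F$, and is a signed automorphism of this type. For $a$ spacelike, $\Gamma_a\gt T\in G$ acts on $V_S$ as the reflection in the direction $a$. Parity is thus an automorphism of this local background.
\end{ex}

From now on, $\A_F$ is the Standard Model algebra and $\Omega^1_F$ is the bimodule of \cite{AB}. Given arbitrary $N\times N$ matrices $Y_\nu,Y_e,Y_u,Y_d$, put
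$$Y_0=Y_\nu\oplus Y_e\oplus(1_3\otimes Y_u)\oplus(1_3\otimes Y_d).$$
The finite 1-forms are the operators whose only non-zero blocks are
$$Y_0^\dagger\tilde q_1:\K_L\to\K_R,\qquad\tilde q_2Y_0:\K_R\to\K_L,\qquad q_1,q_2\in\HH.$$
One says that $Y_0$ is \emph{generic} if it is invertible, if only scalars commute with both $Y_\nu Y_\nu^\dagger$ and $Y_eY_e^\dagger$, and if only scalars commute with both $Y_uY_u^\dagger$ and $Y_dY_d^\dagger$.

\subsection{The automorphism group of the finite background}

We adapt the computation of \cite{AB}, sections 6.2 to 6.4, to arbitrary $Y_0$. Let
\begin{align*}
F_\ell&=\{f=(f_\nu,f_e,f_\ell)\in U(N)^3\mid f_\ell Y_\nu=Y_\nu f_\nu,\ f_\ell Y_e=Y_ef_e\},\\
F_q&=\{f'=(f_u,f_d,f_q)\in U(N)^3\mid f_qY_u=Y_uf_u,\ f_qY_d=Y_df_d\}.
\end{align*}
Both groups contain $U(1)$, embedded as the triples $(c,c,c)$. For $w\in U(2)$ and $h\in U(3)$, define $T(w,h,f,f')=\diag(A,B,\bar A,\bar B)$ by
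\begin{equation}\label{AB}
\begin{aligned}
A&=f_\nu\oplus\det(w)f_e\oplus(h\otimes f_u)\oplus(\det(w)h\otimes f_d),\\
B&=(w\otimes f_\ell)\oplus(w\otimes h\otimes f_q).
\end{aligned}
\end{equation}

\begin{propo}\label{finite}
For every $Y_0$, the map $T$ is a homomorphism from $U(2)\times U(3)\times F_\ell\times F_q$ onto $G_F$. Its kernel is $\{(1,z,1,\bar z)\mid z\in U(1)\}$ if $Y_0\ne0$, and a 2-torus if $Y_0=0$. We have $\dim G_F\ge14$, with equality iff $Y_0$ is generic. In that case
$$t(c,w,h):=T(w,h,c,c)$$
is an isomorphism from $U(1)\times U(2)\times U(3)$ onto $G_F$.
\end{propo}
\begin{proof}\small
The operator $T(w,h,f,f')$ is even, Krein unitary and commutes with $J_F$. It acts on the algebra and on the block $\tilde q_2Y_0$ by
\begin{equation}\label{action}
(\lambda,q,m)\mapsto(\lambda,wqw^{-1},\bar hm\bar h^{-1}),\qquad q_2\mapsto wq_2\diag(1,\det w)^{-1}.
\end{equation}
The last matrix is the quaternion whose first column is $w$ times that of $q_2$. The other block is treated by taking adjoints. So $T$ has values in $G_F$.

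Let $g\in G_F$. It induces a $*$-automorphism of each simple summand of $\A_F$. On $\CC$ and $M_3(\CC)$ this automorphism is complex linear, since $\pi(i,0,0)$ and $\pi(0,0,i)$ have the non-zero traces $4Ni$ and $12Ni$, and so are not conjugate to their opposites. By the Skolem-Noether theorem and \eqref{action}, we can multiply $g$ by some $T(w,h,1,1)$ and suppose that it commutes with $\A_F$. It then commutes with $J_F\A_FJ_F^{-1}$ as well.

As $g$ commutes with $\Pi_L,\Pi_{\bar L},\chi_F$ and $J_F$, it has the form $\diag(A,B,\bar A,\bar B)$, with $A,B$ unitary. Both $A$ and $B$ commute with all the $\widehat{\lambda\oplus m}$. In addition, $A$ commutes with the $\tilde q_\lambda$ and $B$ with the $\tilde q$. By Schur's lemma they have the form \eqref{AB}, with $w=1$, $h=1$ and six unitary matrices $f_\nu,\ldots,f_q$. If $Y_0=0$, we are done. Otherwise $BY_0A^{-1}=\tilde qY_0$ for some $q\in\HH$. The left side is diagonal in isospin, so $q=q_\alpha$ for some $\alpha\in\CC$. Comparing Hilbert-Schmidt norms gives $|\alpha|=1$. Multiplying $g$ by $T(\bar\alpha1_2,1,1,1)$ preserves its form and, by \eqref{action}, replaces $q$ with $1$. The relation $BY_0=Y_0A$ now says that $f\in F_\ell$ and $f'\in F_q$. This proves surjectivity.

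On the kernel, \eqref{action} shows that $w$ and $h$ are scalars, and that $w=1$ if $Y_0\ne0$. Then \eqref{AB} determines $f$ and $f'$. Hence $\dim G_F=12+\dim F_\ell+\dim F_q$ if $Y_0\ne0$, and $\dim G_F=11+6N^2>14$ if $Y_0=0$.

If $Y_\nu$ is singular, $F_\ell$ contains $(f_\nu,1,1)$ for every unitary $f_\nu$ which is the identity on $(\ker Y_\nu)^\perp$, so $\dim F_\ell>1$. The same goes for $Y_e$. If both are invertible, $f_\nu$ and $f_e$ are determined by $f_\ell$, and they are unitary iff $f_\ell$ commutes with $Y_\nu Y_\nu^\dagger$ and $Y_eY_e^\dagger$. Then $F_\ell$ is the unitary group of the commutant of these two matrices. Quarks are treated alike. Thus $\dim G_F=14$ iff $Y_0$ is generic. In that case $F_\ell=F_q=U(1)$, and the last claim follows.
\end{proof}

The gauge transformations $\Upsilon(a)=\pi(a)J_F\pi(a)J_F^{-1}$, for unitary $a$, and the $B-L$ transformations, which multiply leptons by $e^{-i\varphi}$ and quarks by $e^{i\varphi/3}$, now read
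\begin{equation}\label{gen}
\Upsilon(\lambda,q,m)=t(1,\bar\lambda q,\lambda\bar m),\qquad g_{B-L}(\varphi)=t(e^{-i\varphi},1,e^{4i\varphi/3}).
\end{equation}

\begin{ex}
If $Y_\nu=0$ and the charged leptons have distinct non-zero masses, then $F_\ell\simeq U(N)\times U(1)^N$. The lepton number of each generation is then gauged separately.
\end{ex}

\subsection{The automorphism group of the total background}

Write $[\Sigma,c]$ for the elements of $\Spin^c(p,q)^0=(\Spin(p,q)^0\times U(1))/\{\pm(1,1)\}$. The character $[\Sigma,c]\mapsto c^2$ has kernel $\Spin(p,q)^0$.

\begin{theorem}\label{SM}
Let $\B$ be the background of the Standard Model, for any $M$, any signature and any $Y_0$.
\begin{enumerate}
\item Every automorphism is split, and \eqref{seq} is exact with $G=G_{\rm split}$ and $G_F$ as in proposition \ref{finite}. If $P$ is trivial, $\Aut(\B)\simeq\G\rtimes\Diff(M)$.
\item If $Y_0\ne0$, a lift is tame iff $w$ and the class of $h$ in $PU(3)$ are constant outside a compact set.
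\item If $Y_0$ is generic, $([\Sigma,c],w,h)\mapsto\Sigma\gt t(c,w,h)$ is an isomorphism
$$\Spin^c(p,q)^0\times U(2)\times U(3)\simeq G.$$
\end{enumerate}
\end{theorem}
\begin{proof}
The first point combines proposition \ref{three} with corollaries \ref{criterion}, \ref{onto} and \ref{allsplit}. By \eqref{action}, the action of an element of $G$ on $\A_F\oplus\Omega^1_F$ determines, and is determined by, $w$ and the class of $h$. This is the second point. The third follows from proposition \ref{finite} and $t(-1,1,1)=-1$.
\end{proof}

\begin{rem}
Tameness is forced by the constants in $\A_M$. On a non-compact manifold, a gauge transformation which is not tame does not preserve both $\A$ and $\Omega^1$. The list of generators in \cite{AB} has to be read with this restriction.
\end{rem}

\subsection{The range of validity of the standard generators}

Let ${\mathcal H}\subset\Aut(\B)$ be the subgroup generated by $\Aut(\B_M)\gt1$, the tame fields $1\gt\Upsilon(a)$ with $a\in C^\infty(M,U(\A_F))$, and the fields $1\gt g_{B-L}(\varphi)$ with $\varphi\in C^\infty(M,\RR)$. For a tetradic spin structure, $\Aut(\B_M)$ is generated by diffeomorphisms and spinomorphisms, so these are the generators of \cite{AB}.

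Write $H^1=H^1(M,\ZZ)=\Hom(\pi_1(M),\ZZ)$. A smooth map $z:M\to U(1)$ has a class $[z]\in H^1$, and every class arises in this way. The map $z$ has a smooth logarithm iff $[z]=0$, and a smooth square root iff $[z]\in2H^1$. Let $Q\subset H^1/2H^1$ be the subgroup represented by the maps which are constant outside a compact set.

\begin{theorem}\label{sharp}
Suppose that $(p,q)=(1,3)$ or $(3,1)$, or else that $P$ is trivial and $(p,q)\ne(1,1)$. Then
$${\mathcal H}=\Aut(\B)\iff Y_0\text{ is generic and }H^1(M,\ZZ)=0.$$
If $Y_0$ is generic, the coset space $\Aut(\B)/{\mathcal H}$ is in bijection with $H^1\oplus Q$. For compact $M$ with first Betti number $b_1$, this is $\ZZ^{b_1}\oplus\ZZ_2^{b_1}$.
\end{theorem}
\begin{proof}
By \eqref{gen}, the elements of ${\mathcal H}$ take values of the form $\Sigma\gt t(c,w,h)$. If $Y_0$ is not generic, $\dim G_F>14$, so some $g\in G_F$ is not of the form $t(c,w,h)$. The constant field $1\gt g$ is then an automorphism outside ${\mathcal H}$.

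Suppose that $Y_0$ is generic. An element of $\G$ defines smooth functions $c^2$, $w$ and $h$ on the whole of $M$. Consider the homomorphism
$$\kappa:\G\longrightarrow H^1\oplus Q,\qquad\kappa=\big([c^2],\ [\det w]\bmod2\big).$$

We first find its kernel. It contains the spinomorphisms, that is, the elements of $\G\cap(\Aut(\B_M)\gt1)$. By \eqref{gen}, it contains the tame gauge transformations, for which $c^2=1$ and $\det w=\bar\lambda^2$, and the $B-L$ transformations. Conversely, let $U\in\ker\kappa$. Then $c^2=e^{-2i\varphi}$ and $\det w=\bar\lambda^2$ for smooth maps $\varphi:M\to\RR$ and $\lambda:M\to U(1)$. Put $q=\lambda w\in SU(2)$ and $\bar m=\bar\lambda e^{-4i\varphi/3}h$. The field $\Upsilon(\lambda,q,m)$ is tame, because it has the same $w$ and the same class of $h$ as $U$. The quotient of $U$ by $\Upsilon(\lambda,q,m)g_{B-L}(\varphi)$ has $c^2=1$, $w=1$ and $h=1$, so it is a spinomorphism. Thus these three families generate $\ker\kappa$.

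Conjugation by an element of $\Aut(\B_M)$ covering $\theta$ composes $c^2$ and $w$ with $\theta^{-1}$, and so preserves $\ker\kappa$. Hence ${\mathcal H}=(\ker\kappa)(\Aut(\B_M)\gt1)$ and ${\mathcal H}\cap\G=\ker\kappa$. By corollary \ref{onto}, every diffeomorphism lifts to ${\mathcal H}$, so $\Aut(\B)=\G{\mathcal H}$. The coset space is therefore in bijection with the image of $\kappa$.

It remains to see that $\kappa$ is onto. The fields with $w=\diag(z,1)$ and trivial other components give $0\oplus Q$. Next choose $a\ne b$ with $\Gamma_a^2=\Gamma_b^2$, which is possible since $(p,q)\ne(1,1)$. As in the cylinder example of \cite{AB}, we combine two half-turns:
$$\iota(e^{i\tau})=\big[\exp(\tau\Gamma_a\Gamma_b/2),\ e^{i\tau/2}\big].$$
This is a well-defined homomorphism $U(1)\to\Spin^c(p,q)^0$. If $P$ is trivial, the field $(\iota\circ z,1,1)$ is tame for every $z:M\to U(1)$, and $\kappa$ sends it to $([z],0)$. If $P$ is not trivial, $M$ is a compact 4-manifold. By the proof of corollary \ref{onto}, $P$ is then trivial over the complement of a point $x_0$. We represent the given class by a map $z$ equal to $1$ near $x_0$, use the same formula away from $x_0$, and extend by the identity.

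Finally, $H^1\oplus Q$ vanishes iff $H^1$ does.
\end{proof}

\begin{ex}
For generic $Y_0$, the standard generators suffice whenever $\pi_1(M)$ is finite. This includes $\RR\times\RR P^3$, where $\Hom(\pi_1(M),\ZZ_6)\ne0$. On $\RR\times T^3$ we have $Q=0$, and the cosets are labelled by $\ZZ^3$.
\end{ex}

\begin{rem}
One could allow $e^{i\varphi/3}$ to be any map $M\to U(1)$. This adds $6H^1\oplus0$ to the image of ${\mathcal H}\cap\G$ under $\kappa$, and the coset space becomes $(H^1/6H^1)\oplus Q$. If $\pi_1(M)$ is finitely generated, the condition $H^1=0$ is therefore still necessary.
\end{rem}

\section{Conclusion and Outlook}

Theorems \ref{local} and \ref{global} reduce the symmetries of any almost-commutative background to data read off its finite part: the centre, the Clifford 1-forms and the signed equivalences between components. This answers the question raised in \cite{AB}. There is a general argument, but the separation of spacetime and internal symmetries is a property of the finite space, expressed by \eqref{cond}. The Standard Model has it for every choice of scalar sector. A left-right symmetric Pati-Salam background can fail it by parity, and a fuzzy space by a group of positive dimension.

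When $P$ is not trivial, we have not decided whether \eqref{seq} admits a homomorphic section. Nor have we considered the dynamics. An action functional defined on an algebraic background should be invariant under all its automorphisms. For the Standard Model on a spacetime with $H^1(M,\ZZ)\ne0$, this includes the additional transformations of theorem \ref{sharp}. When $V_F\ne0$, it includes transformations which rotate the tetrad into internal directions, and it would be interesting to know which actions meet this requirement.

\end{document}
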